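\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Bu}{\mathcal B}
\newcommand{\Ca}{\mathcal C}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[The David--Journ\'e theorem on quantum spaces]{The David--Journ\'e Theorem on Quantum Euclidean Spaces and Quantum Tori}
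\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical $T1$ theorem characterizes the $L_2$-bounded singular integrals by weak boundedness and the conditions $T1,T^*1\in\BMO$. It fails for operator-valued kernels, and Calder\'on's commutator theorem, one of its first consequences, fails on quantum Euclidean spaces. We show that the $T1$ theorem nevertheless holds on every quantum Euclidean space $\R^d_\theta$ and every quantum torus $\T^d_\theta$, for two-sided kernels of the type introduced by Gonz\'alez-P\'erez, Junge, and Parcet. No hypothesis on paraproducts and no symmetry is needed, and the constants are independent of $\theta$. This answers a question of Chen and Hong. On $\R^d_\theta$ it suffices to test the Berezin transforms of $T1$ and $T^*1$ in the classical BMO space. We also show that the theorem is false for every $\R^d_\theta$ with $\theta\ne0$ if the kernel estimates are imposed on one side only.

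The proof rests on the fact that two-sided kernel estimates force each Littlewood--Paley piece of $T1$ to commute approximately with all operators of lower frequency. For families with this property we prove a dimension-free Carleson embedding theorem.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
\subsubsection{Classical and operator-valued $T1$ theory}
The $T1$ theorem of David and Journ\'e \cite{DJ} is the basic $L_2$ criterion of singular integral theory. It states that an operator $T$ on $\R^d$ with a standard kernel is bounded on $L_2(\R^d)$ if and only if it is weakly bounded and
\begin{equation}\label{eq:classical}
T1,\ T^*1\in\BMO(\R^d).
\end{equation}
The conditions \eqref{eq:classical} enter the proof through the Carleson embedding theorem, which bounds the paraproducts with symbols $T1$ and $T^*1$.

This step breaks down for operator-valued kernels. Nazarov, Pisier, Treil, and Volberg \cite{NPTV} showed that for $N\times N$ matrices the embedding constant grows like $\log N$, and Mei \cite{Mei} showed that even a bounded symbol does not give a dimension-free bound. The positive results therefore carry an extra hypothesis. Hyt\"onen and Weis \cite{HW} work with a smaller BMO space, while Hong, Liu, and Mei \cite{HLM} assume the symmetry $(T1)^*=T^*1$.

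\subsubsection{Singular integrals in the quantum setting}
Gonz\'alez-P\'erez, Junge, and Parcet \cite{GJP} introduced nonconvolution singular integrals on quantum Euclidean spaces. They proved that an $L_2$-bounded operator whose kernel satisfies two-sided smoothness estimates is bounded on $L_p$ for $1<p<\infty$; see \cite{JMPX} for an abstract extrapolation theorem. In these results $L_2$-boundedness is a hypothesis. For pseudodifferential operators it is supplied in \cite{GJP} by quantum forms of the theorems of Calder\'on--Vaillancourt and Bourdaud. A general criterion has been missing, and the search for one is the stated motivation of \cite{HLM}.

Recent work of Chen and Hong \cite{CH} gave reason to doubt that BMO testing could be enough. On every $\R^d_\theta$ with $\theta\neq0$ they found a Lipschitz symbol whose first Calder\'on commutator passes the BMO tests and is unbounded on $L_2$. They obtained unbounded commutators on irrational quantum tori as well, and a sharp logarithmic loss on rational ones. In \cite[Section~6.2]{CH} they wrote down a formal quantum David--Journ\'e scheme, based on the smoothness conditions of \cite{GJP} and a matching size condition. They pointed out that no weak boundedness property was available, since quantum test functions have no supports. They then asked which conditions characterize $L_2$-boundedness and reduce to those of David and Journ\'e at $\theta=0$, and whether the missing conditions can be expressed through paraproducts or a symmetry assumption.

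\subsection{Main results}
We show that this scheme is a theorem once weak boundedness is suitably defined, with no further condition.

We begin with the notation. Let $\theta$ be a real antisymmetric $d\times d$ matrix, and let $\M=\R^d_\theta$ be generated by the Weyl unitaries $\lambda(\xi)$, $\xi\in\R^d$, with
\[
\lambda(\xi)\lambda(\eta)=e^{\ii\xi^{\mathsf T}\theta\eta/2}\lambda(\xi+\eta).
\]
The Schwartz class $\Sc$ consists of the elements $f=\int\widehat f(\xi)\lambda(\xi)\dd\xi$ with $\widehat f\in\Sc(\R^d)$, and the trace is $\tau(f)=\widehat f(0)$. Translations act by $\alpha_x\lambda(\xi)=e^{\ii x\cdot\xi}\lambda(\xi)$, with generators $\partial_1,\dots,\partial_d$. For a function $\psi$ on $\R^d$ we write
\[
\psi*f=\int_{\R^d}\psi(x)\alpha_{-x}(f)\dd x,\qquad \psi_t=t^{-d}\psi(\cdot/t).
\]

Kernels live in $\Nn=\M\,\overline\otimes\,\M^{\mathrm{op}}$, whose product is $(a\otimes b)\bullet(c\otimes e)=ac\otimes eb$. A continuous operator $T:\Sc\to\Sc'$ has a distributional kernel $k$, defined by $(Tf,g)=(k,g\otimes f)$. As in \cite{GJP}, the role of $\phi\mapsto\phi(x-y)$ is played by the normal $*$-homomorphism
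\[
\pi:L_\infty(\R^d)\longrightarrow\Nn,\qquad \pi(e_\xi)=\lambda(\xi)\otimes\lambda(\xi)^*,\qquad e_\xi(y)=e^{\ii\xi\cdot y}.
\]
Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$, and put $\chi^r=\chi(\cdot/r)$. Let $0<\delta\le1$. We say that $k$ is \emph{$\delta$-standard} with constant $A$ if, for every $r>0$, the right truncation $\kappa=k\bullet\pi(1-\chi^r)$ and the left truncation $\kappa=\pi(1-\chi^r)\bullet k$ both belong to $\Nn$ and satisfy
\begin{equation}\label{eq:standard}
\|\kappa\|\le\frac{A}{r^d},\qquad
\|(\alpha_x\otimes\alpha_y)\kappa-\kappa\|\le\frac{A(|x|+|y|)^\delta}{r^{d+\delta}}\qquad(x,y\in\R^d).
\end{equation}
At $\theta=0$ these are the usual estimates. For every $\theta$ they follow, with $\delta=1$, from the kernel conditions of \cite{GJP,CH}; see Remark~\ref{rem:GJP}.

Let $\Bu$ be the set of smooth functions supported in the unit ball of $\R^d$ whose derivatives of order at most $d+1$ are bounded by $1$. We say that $T$ is \emph{weakly bounded} with constant $W$ if, for all $\psi,\psi'\in\Bu$ and $t>0$,
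\begin{equation}\label{eq:WBP}
f\longmapsto\psi_t*T(\psi'_t*f)\quad\text{has a kernel in $\Nn$ of norm at most }Wt^{-d}.
\end{equation}
At $\theta=0$, the values of this kernel are the pairings of $T$ with two translated bumps, and we recover the classical condition. Supports are needed only in the translation parameter, which remains classical.

For an $\M$-valued function $F$ on $\R^d$, with means $F_Q$ over cubes, put
\[
\|F\|_{\BMO^c}=\sup_Q\Big\|\frac1{|Q|}\int_Q(F-F_Q)^*(F-F_Q)\dd x\Big\|^{1/2},\qquad \|F\|_{\BMO^r}=\|F^*\|_{\BMO^c},
\]
and let $\|F\|_{\BMO^{rc}}$ be the larger of the two. The quantum BMO seminorms of an operator $u$ are those of the function $x\mapsto\alpha_x(u)$. As in the classical theory, $T1$ is a distribution modulo constants; its definition is given in Section~\ref{ss:prelim}.

\begin{theorem}\label{thm:euclid}
Let $\theta$ be arbitrary, and let $T$ be an operator on $\R^d_\theta$ with a $\delta$-standard kernel. The following are equivalent:
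\begin{enumerate}
\item[{\rm(i)}] $T$ extends to a bounded operator on $L_2(\R^d_\theta)$;
\item[{\rm(ii)}] $T$ is weakly bounded and $T1,T^*1\in\BMO^{rc}$;
\item[{\rm(iii)}] $T$ is weakly bounded and each of $T1,T^*1$ belongs to $\BMO^c$ or to $\BMO^r$.
\end{enumerate}
If $W$ is the best constant in \eqref{eq:WBP}, then
\begin{equation}\label{eq:main}
A+\|T\|_{B(L_2)}\approx A+W+\|T1\|_{\BMO^{rc}}+\|T^*1\|_{\BMO^{rc}},
\end{equation}
with constants depending only on $d$ and $\delta$. Moreover, $\|T\|_{B(L_p)}\le C_{d,\delta,p}(A+\|T\|_{B(L_2)})$ for $1<p<\infty$.
\end{theorem}

The same result holds on the quantum torus $\T^d_\theta$, generated by unitaries with $U_kU_l=e^{2\pi\ii\theta_{kl}}U_lU_k$; see \cite{CXY}. Here $\lambda(n)=U_1^{n_1}\cdots U_d^{n_d}$ for $n\in\Z^d$, and $\pi$ is defined on $L_\infty(\T^d)$, where $\T=\R/2\pi\Z$. We require \eqref{eq:standard} for $r\le1$, and we replace $t^{-d}$ by $\max(1,t^{-d})$ in \eqref{eq:WBP}.

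\begin{theorem}\label{thm:torus}
All the assertions of Theorem~\ref{thm:euclid} hold on $\T^d_\theta$ for every $\theta$, rational or not, with constants independent of $\theta$.
\end{theorem}

On $\R^d_\theta$ the BMO test can be made entirely classical. Let $|\theta|=(\theta^{\mathsf T}\theta)^{1/2}$, and let $\mathsf B:\R^d_\theta\to L_\infty(\R^d)$ be the Berezin transform, given by $\mathsf B\lambda(\xi)=e^{-\xi^{\mathsf T}|\theta|\xi/4}e_\xi$.

\begin{theorem}\label{thm:berezin}
A weakly bounded operator $T$ on $\R^d_\theta$ with a $\delta$-standard kernel is bounded on $L_2$ if and only if the scalar distributions $\mathsf B(T1)$ and $\mathsf B(T^*1)$ belong to $\BMO(\R^d)$. Their classical BMO norms may be used in \eqref{eq:main}.
\end{theorem}

Finally, we locate the counterexample of \cite{CH} in this picture. It satisfies every hypothesis except the estimates for the left truncations, so the two-sided form of the kernel conditions is essential.

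\begin{theorem}\label{thm:onesided}
Let $\theta\ne0$. There is a weakly bounded operator $T$ on $\R^d_\theta$ with $T1,T^*1\in\BMO^{rc}$, whose right truncations satisfy \eqref{eq:standard} with $\delta=1$, and which is unbounded on $L_2$.
\end{theorem}

We now describe the proof of Theorems~\ref{thm:euclid} and~\ref{thm:torus}. Following Coifman and Meyer \cite{CM}, we split $T$ into pieces $R_t$ at scale $t$ and compare $R_t$ with multiplication by $\beta_t=R_t1$. In the quantum setting there are two such comparisons, which come from the identities
\begin{equation}\label{eq:two}
\begin{aligned}
g\otimes f-fg\otimes1&=(1\otimes f-f\otimes1)\bullet(g\otimes1),\\
g\otimes f-gf\otimes1&=(g\otimes1)\bullet(1\otimes f-f\otimes1).
\end{aligned}
\end{equation}
If $f$ varies slowly at scale $t$, then $1\otimes f-f\otimes1$ is small near the diagonal. Localization of the kernel on the right then gives $R_tf\approx\beta_tf$, and localization on the left gives $R_tf\approx f\beta_t$. Hence $\beta_t$ almost commutes with every such $f$.

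It remains to prove the Carleson embedding for a family with this property. We use the Bellman function $\tau(f^*(1+a)^{-1}f)$. Its scalar form is due to Nazarov and Treil \cite{NT}, and matrix forms appear in \cite{NPTV,CT,PS}. It always gives a dimension-free estimate in which an unwanted resolvent $(1+a)^{-1}$ stands between $\beta_t$ and $f$. In \cite{NPTV,CT} the resolvent is removed at a cost that depends on the matrix size. Our observation is that the convexity remainder of the Bellman function controls exactly the error made in commuting $\beta_t$ past the resolvent.

\subsection{Organization and Notation}
Section~\ref{s:carleson} contains the Carleson embedding. Theorems~\ref{thm:euclid} and~\ref{thm:torus} are proved together in Section~\ref{s:main}, and Theorem~\ref{thm:berezin} in Section~\ref{s:berezin}. Section~\ref{s:scope} proves Theorem~\ref{thm:onesided} and gives an application to pseudodifferential operators.

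We write $\|\cdot\|$ for operator norms, $\|\cdot\|_p$ for noncommutative $L_p$ norms, and $\widehat\psi(\xi)=\int\psi(x)e^{-\ii x\cdot\xi}\dd x$ for functions on $\R^d$. We fix an even, nonnegative, smooth function $\varphi$, supported in the unit ball, with $\int\varphi=1$, and we put $\eps=\delta/4$. In Sections~\ref{s:carleson}--\ref{s:berezin}, implicit constants depend only on $d$, $\delta$, the fixed cutoffs and, where relevant, $p$.

\section{A dimension-free Carleson embedding}\label{s:carleson}

In this section $(\M,\tau)$ is any semifinite von Neumann algebra with a weak-$*$ continuous, trace-preserving action $\alpha$ of $\R^d$. On $L_2(\M)$ write $\alpha_x=e^{\ii x\cdot D}$, so that $\psi*f=\widehat\psi(D)f$. The oscillation of $f$ at scale $t$ is measured by
\[
\omega_t(f)=\big\|\min(1,|tD|^{\eps/2})f\big\|_2 .
\]
This quantity increases with $t$, and $\omega_t(f^*)=\omega_t(f)$. By the spectral theorem,
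\begin{equation}\label{eq:LP}
\int_0^\infty\omega_t(\varphi_t*f)^2\,\frac{\mathrm dt}t\lesssim\|f\|_2^2 .
\end{equation}
For a norm-continuous family $\beta=(\beta_t)_{t>0}$ in $\M$, define the Carleson norm
\[
\|\beta\|_\Ca=\sup_Q\Big\|\frac1{|Q|}\int_Q\int_0^{\ell(Q)}\alpha_x(\beta_t^*\beta_t)\,\frac{\mathrm dt}t\dd x\Big\|^{1/2},
\]
where $\ell(Q)$ is the side length of the cube $Q$.

\begin{proposition}\label{prop:carleson}
Suppose that, for all $t>0$ and $f\in L_2(\M)$,
\begin{equation}\label{eq:central}
\|\beta_t\|\le L,\qquad \|\beta_tf-f\beta_t\|_2\le L\,\omega_t(f).
\end{equation}
Then
\[
\Big(\int_0^\infty\|\beta_t(\varphi_t*f)\|_2^2\,\frac{\mathrm dt}t\Big)^{1/2}\lesssim\big(L+\min\{\|\beta\|_\Ca,\|\beta^*\|_\Ca\}\big)\|f\|_2 .
\]
\end{proposition}

\begin{proof}
The family $\beta^*$ also satisfies \eqref{eq:central}, and
\[
\|\beta_t(\varphi_t*f)\|_2\le\|\beta_t^*(\varphi_t*f^*)\|_2+L\,\omega_t(\varphi_t*f).
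\]
By \eqref{eq:LP}, it is therefore enough to prove the bound with $\|\beta\|_\Ca$. We normalize so that $L\le1$ and $\|\beta\|_\Ca\le1$.

Let $p$ be the function on $\R^d$ with $\widehat p(\xi)=e^{-|\xi|^\eps}$. It is an even probability density, and $p(y)\lesssim(1+|y|)^{-d-\eps}$; see \cite{BG}. Put $a_j=\int_{2^{j-1}}^{2^j}\beta_t^*\beta_t\,\mathrm dt/t$. Fix $J\in\Z$, set $f_J=f$ and $V_J=1$, and for $j>J$ define
\[
f_j=p_{2^j}*f_{j-1},\qquad V_j=p_{2^j}*V_{j-1}+a_j .
\]
For $i<j$ we have $p_{2^j}*\cdots*p_{2^{i+1}}=p_s$, where $s^\eps=\sum_{l=i+1}^j2^{l\eps}$, so that $s\approx2^j$. This density is therefore at most a constant times $q_j(y)=2^{-jd}(1+2^{-j}|y|)^{-d-\eps}$. Hence
\[
1\le V_j\le1+a_j+Cq_j*\sum_{J<i<j}a_i .
\]
We split the last convolution over the cubes of a grid of side $2^j$ and apply the Carleson condition to each cube. This gives
\begin{equation}\label{eq:V}
1\le V_j\le C_0,
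\end{equation}
with $C_0$ independent of $j$ and $J$.

Now put $g_j=V_j^{-1}f_j$ and $I_j=\tau(g_j^*V_jg_j)$. For $y\in\R^d$, write $f',V',g'$ for the images of $f_{j-1},V_{j-1},g_{j-1}$ under $\alpha_y$. Then $f'=V'g'$ and $\tau(g'^*V'g')=I_{j-1}$. Completing the square, we get
\[
2\operatorname{Re}\tau(g_j^*f')-\tau(g_j^*V'g_j)=I_{j-1}-\tau\big((g_j-g')^*V'(g_j-g')\big)\le I_{j-1}-\|g_j-g'\|_2^2 .
\]
We integrate against $p_{2^j}(y)\dd y$. The left side becomes
\[
2\operatorname{Re}\tau(g_j^*f_j)-\tau\big(g_j^*(V_j-a_j)g_j\big)=I_j+\tau(g_j^*a_jg_j).
\]
On the right, the mean square distance from $g'$ to a fixed vector is at least the variance of $g'$. Thus
\[
\int\|g_j-\alpha_yg_{j-1}\|_2^2\,p_{2^j}(y)\dd y\ge\|g_{j-1}\|_2^2-\|p_{2^j}*g_{j-1}\|_2^2\gtrsim\omega_{2^{j-1}}(g_{j-1})^2,
\]
since $1-e^{-2u}\gtrsim\min(1,u)$. We sum over $j$ and use $I_J=\|f\|_2^2$ and $I_j\ge0$ to obtain
\begin{equation}\label{eq:bellman}
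\sum_{j>J}\int_{2^{j-1}}^{2^j}\|\beta_tg_j\|_2^2\,\frac{\mathrm dt}t+\sum_{j>J}\omega_{2^j}(g_j)^2\lesssim\|f\|_2^2 .
\end{equation}

So far the commutator estimate has not been used. For $2^{j-1}<t\le2^j$, the relation $f_j=V_jg_j$ gives
\[
\beta_tf_j=[\beta_t,f_j]+V_jg_j\beta_t=[\beta_t,f_j]+V_j\beta_tg_j-V_j[\beta_t,g_j].
\]
By \eqref{eq:central} and \eqref{eq:V}, it follows that
\[
\|\beta_t(\varphi_t*f)\|_2\le\|\varphi_t*f-f_j\|_2+\omega_{2^j}(f_j)+C_0\|\beta_tg_j\|_2+C_0\,\omega_{2^j}(g_j).
\]
We square and integrate over $t>2^J$ against $\mathrm dt/t$. The last two terms are controlled by \eqref{eq:bellman}. For the first two, recall that $f_j=e^{-|sD|^\eps}f$ with $s\approx t$. Each of them is then at most $C\|\min(|tD|^{\eps/2},|tD|^{-1})f\|_2$, and contributes $C\|f\|_2^2$ by the spectral theorem. Letting $J\to-\infty$ completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:euclid} and~\ref{thm:torus}}\label{s:main}

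We treat the two settings simultaneously. After some preliminaries, we show that a kernel localized on both sides produces an element satisfying \eqref{eq:central}. We then prove the sufficiency of the testing conditions, their necessity, and the $L_p$ bounds, in this order.

\subsection{Quantum spaces and their kernels}\label{ss:prelim}
Put
\[
(\Gamma,G,v(t))=\begin{cases}(\R^d,\R^d,t^d)&\text{if }\M=\R^d_\theta,\\ (\Z^d,\T^d,\min(t,1)^d)&\text{if }\M=\T^d_\theta.\end{cases}
\]
The group $\Gamma$ carries Lebesgue or counting measure, $G$ carries $(2\pi)^{-d}\dd y$, and $|y|$ is the distance to the origin in $G$. On the torus we set $\chi^r=1$ for $r>1$. In both cases $\lambda(\xi)\lambda(\eta)$ is a unimodular multiple of $\lambda(\xi+\eta)$, and $f=\int_\Gamma\widehat f(\xi)\lambda(\xi)\dd\xi$ satisfies $\|f\|_2=\|\widehat f\|_{L_2(\Gamma)}$. The bound in \eqref{eq:WBP} reads $W/v(t)$.

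From now on we omit the symbol $\bullet$. We write $\tau_2=\tau\otimes\tau$ and identify $\kappa\in\Nn$ with the distribution $z\mapsto\tau_2(\kappa z)$. If $\phi$ is the sum of a constant and a function in $C_c^\infty(G)$, then $\pi(\phi)$ multiplies the Schwartz class of $\Nn$. It acts on distributions by $(k\pi(\phi),z)=(k,\pi(\phi)z)$ and $(\pi(\phi)k,z)=(k,z\pi(\phi))$. Testing on characters gives
\begin{equation}\label{eq:cov}
(\alpha_x\otimes\alpha_y)\pi(\phi)=\pi(\phi(\cdot+x-y)).
\end{equation}
The operator $f\mapsto\psi*T(\psi'*f)$ has kernel
\begin{equation}\label{eq:smoothed}
\iint\psi(x)\psi'(y)\,(\alpha_{-x}\otimes\alpha_y)k\dd x\dd y .
\end{equation}

The kernel of $T^*$ is the image of $k$ under $a\otimes b\mapsto b^*\otimes a^*$. This map is a conjugate-linear automorphism of $\Nn$ which fixes $\pi(\chi^r)$. Hence $T^*$ satisfies \eqref{eq:standard} and \eqref{eq:WBP} whenever $T$ does. The operator $f\mapsto(Tf^*)^*$ has kernel $k^*$, which is again standard.

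To define $T1$ on $\R^d_\theta$, fix a probability density $\rho\in C_c^\infty(\R^d)$ and put $1_n=\int\rho(\xi)\lambda(\xi/n)\dd\xi$. These are contractions in $\Sc$ which tend weak-$*$ to $1$. On the torus put $1_n=1$. For $\psi\in C_c^\infty(\R^d)$ with $\int\psi=0$, we set
\begin{equation}\label{eq:T1}
\psi*T1=\lim_{n\to\infty}\psi*T1_n .
\end{equation}
Lemma~\ref{lem:pieces} shows that this limit exists in the weak-$*$ topology of $\M$ for every weakly bounded operator with a standard kernel. The BMO seminorms are extended to $T1$ by mollification:
\begin{equation}\label{eq:BMOT1}
\|T1\|_{\BMO^c}=\sup_{s>0}\|F_s\|_{\BMO^c},\qquad F_s(x)=\big(\varphi_s(\cdot+x)-\varphi_s\big)*T1,
\end{equation}
and likewise for $\BMO^r$. If $T1$ is replaced by $u\in\M$, then $F_s(x)=\alpha_x(\varphi_s*u)-\varphi_s*u$, and \eqref{eq:BMOT1} is the usual seminorm of $u$.

\begin{remark}\label{rem:GJP}
Let $d_\theta=\pi(|\cdot|)$, and let $\nabla$ be the gradient in either variable. The conditions in \cite[Theorem~A]{GJP} and \cite[Section~6.2]{CH} ask for the boundedness of $d_\theta^\sigma\,k\,d_\theta^{d-\sigma}$ for $\sigma\in\{0,\frac d2,d\}$, and of $d_\theta^\sigma\,(\nabla k)\,d_\theta^{d+1-\sigma}$ for $\sigma\in\{0,\frac{d+1}2,d+1\}$. For $\sigma=0$ they give
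\[
\|k\pi(\eta)\|\lesssim\big\||y|^{-d}\eta\big\|_\infty,\qquad\|(\nabla k)\pi(\eta)\|\lesssim\big\||y|^{-d-1}\eta\big\|_\infty
\]
for cutoffs $\eta$ vanishing near the origin. By the Leibniz rule and \eqref{eq:cov}, the right truncation has norm $O(r^{-d})$, and its first derivatives have norm $O(r^{-d-1})$. The largest values of $\sigma$ treat the left truncation. Thus $k$ is $1$-standard.
\end{remark}

\begin{lemma}\label{lem:plancherel}
For $\phi\in L_2(G)\cap L_\infty(G)$ and $f\in L_2(\M)$,
\begin{gather*}
\|\pi(\phi)(f\otimes1)\|_2=\|\pi(\phi)(1\otimes f)\|_2=\|\phi\|_2\|f\|_2,\\
\|\pi(\phi)(f\otimes1-1\otimes f)\|_2^2=\int_\Gamma\|(e_\xi-1)\phi\|_2^2\,|\widehat f(\xi)|^2\dd\xi .
\end{gather*}
The same identities hold with $\pi(\phi)$ on the right.
\end{lemma}

\begin{proof}
The element $\pi(e_\zeta)(1\otimes\lambda(\xi))$ is a unimodular multiple of $\lambda(\zeta)\otimes\lambda(\xi-\zeta)$. Expanding in characters, we see that
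\[
H\longmapsto\int_\Gamma\pi(H(\cdot,\xi))(1\otimes\lambda(\xi))\dd\xi
\]
defines an isometry from $L_2(G\times\Gamma)$ into $L_2(\Nn)$. Since $\pi(e_\xi)(1\otimes\lambda(\xi))=\lambda(\xi)\otimes1$, it sends $\phi(y)\widehat f(\xi)$ to $\pi(\phi)(1\otimes f)$, and $\phi(y)e_\xi(y)\widehat f(\xi)$ to $\pi(\phi)(f\otimes1)$. This proves the identities for Schwartz $\phi$ and $f$. The general case follows by approximation and the normality of $\pi$, and the last assertion follows by taking adjoints.
\end{proof}

\begin{lemma}\label{lem:tails}
Let $k$ be $\delta$-standard and $|x|+|y|\le r/4$. Let $0\le\eta\le1$ be a smooth function on $G$, equal to $0$ on $\{|\cdot|\le3r/4\}$ and to $1$ on $\{|\cdot|\ge r\}$. Then
\[
\big\|[(\alpha_x\otimes\alpha_y)k-k]\,\pi(\eta)\big\|\lesssim\frac{A(|x|+|y|)^\delta}{r^{d+\delta}},\qquad
\big\|\pi(\eta)\,(\alpha_x\otimes\alpha_y)k\big\|\lesssim\frac A{r^d}.
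\]
\end{lemma}

\begin{proof}
Put $s=r/4$ if $G=\R^d$. On the torus we may assume $r\le2\pi\sqrt d$, since otherwise $\eta=0$, and we put $s=\min(r/4,1)$. In both cases $s\approx r$, and the functions $1-\chi^s$ and $1-\chi^s(\cdot+x-y)$ equal $1$ on the support of $\eta$. By \eqref{eq:cov}, we may replace $k$ by $k\pi(1-\chi^s)$ in the first expression, and by $\pi(1-\chi^s)k$ in the second. Now apply \eqref{eq:standard}.
\end{proof}

\subsection{Localized operators}
Put $w_t(y)=(1+|y|/t)^{-(d+\eps)/2}$. Then
\begin{equation}\label{eq:w}
\|w_t\|_2^2\lesssim v(t),\qquad \|(e_\xi-1)w_t\|_2^2\lesssim v(t)\min(1,|t\xi|^\eps)\qquad(\xi\in\Gamma).
\end{equation}
On $\R^d$ this follows by scaling from $\int\min(1,|y|^2|\xi|^2)|y|^{-d-\eps}\dd y=C|\xi|^\eps$. On the torus it follows from the Euclidean bound if $t\le1$, and it is trivial if $t>1$.

We say that an operator $R$ is \emph{$t$-localized} with constant $L$ if its kernel has the form
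\[
\pi(w_t)\,\kappa_0\,\pi(w_t),\qquad\kappa_0\in\Nn,\quad\|\kappa_0\|\le L/v(t).
\]

\begin{lemma}\label{lem:criterion}
Let $\mathsf p_r=\pi(\mathbf 1_{\{|y|\ge r\}})$. Suppose that $R$ has a kernel $\kappa\in\Nn$ with $\|\kappa\|\le L/v(t)$, and that
\[
\|\kappa\mathsf p_r\|\le Lt^\delta r^{-d-\delta},\qquad\|\mathsf p_r\kappa\|\le Lr^{-d}\qquad(r\ge8t).
\]
Then $R$ is $t$-localized with constant $CL$.
\end{lemma}

\begin{proof}
Put $\mathsf q_0=1-\mathsf p_{8t}$ and $\mathsf q_i=\mathsf p_{2^{i+2}t}-\mathsf p_{2^{i+3}t}$ for $i\ge1$. Since $v(t)\le t^d$, taking a weighted geometric mean gives
\[
\|\mathsf q_i\kappa\mathsf q_j\|\lesssim\frac L{v(t)}\min\{2^{-id},2^{-j(d+\delta)}\}\le\frac L{v(t)}\,2^{-(i+j)\sigma},\qquad\sigma=\frac{d(d+\delta)}{2d+\delta}\ge\frac d2+\frac\delta6 .
\]
On the other hand, $\|\pi(w_t^{-1})\mathsf q_i\|\lesssim2^{i(d/2+\delta/8)}$. Hence the series $\kappa_0=\sum_{i,j}\pi(w_t^{-1})\mathsf q_i\kappa\mathsf q_j\pi(w_t^{-1})$ converges in norm and has the required properties.
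\end{proof}

\begin{proposition}\label{prop:bimodule}
Let $R$ be $t$-localized with constant $L$. Then $R$ has compatible extensions to a bounded map on $L_2(\M)$ and to a normal map on $\M$, both of norm at most $CL$. The element $\beta=R1$ satisfies
\begin{equation}\label{eq:bimodule}
\|Rf-\beta f\|_2+\|Rf-f\beta\|_2\lesssim L\,\omega_t(f),\qquad f\in L_2(\M),
\end{equation}
and
\begin{equation}\label{eq:inner}
\|\lambda(\xi)\beta\lambda(\xi)^*-\beta\|\lesssim L|t\xi|^{\eps/2},\qquad\xi\in\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
Write $w=w_t$. For $f,g\in\Sc$,
\begin{equation}\label{eq:form}
\tau(g\,Rf)=\tau_2\big(\kappa_0\,\pi(w)(g\otimes f)\pi(w)\big).
\end{equation}
Let $g\in L_1\cap\M$, and write $g=g_1g_2$ with $\|g_1\|_2\|g_2\|_2=\|g\|_1$. We have the two factorizations
\[
g\otimes f=(g\otimes1)(1\otimes f)=(g_1\otimes1)(1\otimes f)(g_2\otimes1).
\]
By H\"older's inequality, Lemma~\ref{lem:plancherel}, and \eqref{eq:w}, they bound the right side of \eqref{eq:form} by $CL\|g\|_2\|f\|_2$ and by $CL\|g\|_1\|f\|$, respectively. In the second factorization the expression is weak-$*$ continuous in $f$. Thus \eqref{eq:form} defines both extensions.

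Now let $f,g\in\Sc$. We have $\tau(g\beta f)=\tau(fg\,R1)$ and $\tau(gf\beta)=\tau(gf\,R1)$. Therefore \eqref{eq:form} and \eqref{eq:two} give
\begin{align*}
\tau\big(g(Rf-\beta f)\big)&=\tau_2\big(\kappa_0\,[\pi(w)(1\otimes f-f\otimes1)]\,[(g\otimes1)\pi(w)]\big),\\
\tau\big(g(Rf-f\beta)\big)&=\tau_2\big(\kappa_0\,[\pi(w)(g\otimes1)]\,[(1\otimes f-f\otimes1)\pi(w)]\big).
\end{align*}
By Lemma~\ref{lem:plancherel} and \eqref{eq:w}, the brackets containing $f$ have $L_2$ norm at most $Cv(t)^{1/2}\omega_t(f)$. Those containing $g$ have $L_2$ norm at most $Cv(t)^{1/2}\|g\|_2$. This proves \eqref{eq:bimodule}.

Finally, $\lambda(\xi)^*g\lambda(\xi)\otimes1=\pi(e_{-\xi})(g\otimes1)\pi(e_\xi)$. Hence the pairing of $g$ with $\lambda(\xi)\beta\lambda(\xi)^*-\beta$ equals
\[
\tau_2\big(\kappa_0\,[\pi(we_{-\xi})(g\otimes1)\pi(we_\xi)-\pi(w)(g\otimes1)\pi(w)]\big).
\]
Writing $g=g_1g_2$ again, we bound this by $2\|\kappa_0\|\|w\|_2\|(e_\xi-1)w\|_2\|g\|_1$. Now \eqref{eq:inner} follows from \eqref{eq:w}.
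\end{proof}

\subsection{Sufficiency of the testing conditions}
Throughout this subsection, $T$ is weakly bounded with a $\delta$-standard kernel, and $L=A+W$.

\begin{lemma}\label{lem:pieces}
Let $\psi\in\Bu$ have mean zero. The operator $R_tf=\psi_t*T(\varphi_t*f)$ is $t$-localized with constant $CL$. The limit \eqref{eq:T1} exists, and $\psi_t*T1=R_t1$. In particular, $\|\psi_t*T1\|\lesssim L$.
\end{lemma}

\begin{proof}
Since $\varphi$ is a multiple of an element of $\Bu$, the kernel $\kappa$ of $R_t$ satisfies $\|\kappa\|\lesssim W/v(t)$. Since $\int\psi=0$, formula \eqref{eq:smoothed} can also be written as
\[
\kappa=\iint\psi_t(x)\varphi_t(y)\,[(\alpha_{-x}\otimes\alpha_y)k-k]\dd x\dd y .
\]
For $r\ge8t$ we have $|x|+|y|\le r/4$ in this integral. Take $\eta$ as in Lemma~\ref{lem:tails}, so that $\mathsf p_r=\pi(\eta)\mathsf p_r$. That lemma gives $\|\kappa\mathsf p_r\|\lesssim At^\delta r^{-d-\delta}$ and $\|\mathsf p_r\kappa\|\lesssim Ar^{-d}$. Now Lemma~\ref{lem:criterion} applies.

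On the torus, $R_t1=\psi_t*T(1)$ because $\varphi_t*1=1$. On $\R^d_\theta$, for large $n$ we have $1_n=\varphi_t*1_n'$, where
\[
1_n'=\int\rho(\xi)\,\widehat\varphi(t\xi/n)^{-1}\lambda(\xi/n)\dd\xi .
\]
These elements of $\Sc$ are bounded and tend weak-$*$ to $1$. Since $R_t$ is normal, $\psi_t*T1_n=R_t1_n'\to R_t1$.
\end{proof}

Every mean-zero function in $C_c^\infty(\R^d)$ is a multiple of some $\psi_t$ as in the lemma, so \eqref{eq:T1} is defined for all of them. The linear map $\psi\mapsto\psi*T1$ commutes with translations. It is continuous for the $C^{d+1}$ norm on functions supported in a fixed ball. In particular, $F_s(x)$ and $\psi_t*T1$ are norm continuous in $x$ and in $t$.

\begin{lemma}\label{lem:FS}
Let $\psi\in\Bu$ be real with mean zero, and put $\beta_t=\psi_t*T1$. Then $\|\beta\|_\Ca\lesssim\|T1\|_{\BMO^c}$ and $\|\beta^*\|_\Ca\lesssim\|T1\|_{\BMO^r}$.
\end{lemma}

\begin{proof}
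This is the classical argument of Fefferman and Stein. Fix a cube $Q$ and a unit vector $h\in L_2(\M)$, and put $H=\mathbf 1_{3Q}\,(F_s-(F_s)_{3Q})h$. For $x\in Q$ and $t\le\ell(Q)$,
\[
\alpha_x(\varphi_s*\beta_t)h=\int\psi_t(y)F_s(x-y)h\dd y=\int\psi_t(y)H(x-y)\dd y .
\]
Since $\int_0^\infty|\widehat\psi(t\xi)|^2\,\mathrm dt/t\lesssim1$, Plancherel's theorem for Hilbert-valued functions gives
\[
\int_Q\int_0^{\ell(Q)}\|\alpha_x(\varphi_s*\beta_t)h\|_2^2\,\frac{\mathrm dt}t\dd x\lesssim\int\|H(x)\|_2^2\dd x\lesssim|Q|\,\|T1\|_{\BMO^c}^2 .
\]
Let $s\to0$ and use Fatou's lemma. For the second estimate, replace $F_s$ by $F_s^*$.
\end{proof}

Put $\psi^l=\partial_l\varphi$. For $S\in\{T,T^*\}$ and $1\le l\le d$, define $\beta^{S,l}_t=\psi^l_t*S1$.

\begin{proposition}\label{prop:suff}
We have
\[
\|T\|_{B(L_2)}\lesssim L+\sum_{S,l}\min\big\{\|\beta^{S,l}\|_\Ca,\|(\beta^{S,l})^*\|_\Ca\big\}.
\]
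\end{proposition}

\begin{proof}
Denote the right side by $K$, and put $R^{S,l}_tf=\psi^l_t*S(\varphi_t*f)$. By Lemma~\ref{lem:pieces} and Proposition~\ref{prop:bimodule}, the family $\beta^{S,l}$ satisfies \eqref{eq:central} with constant $CL$, and
\[
\|R_t^{S,l}(\varphi_t*f)\|_2\le\|\beta^{S,l}_t(\varphi_t*f)\|_2+CL\,\omega_t(\varphi_t*f).
\]
Proposition~\ref{prop:carleson} and \eqref{eq:LP} therefore give
\begin{equation}\label{eq:square}
\int_0^\infty\|R_t^{S,l}(\varphi_t*f)\|_2^2\,\frac{\mathrm dt}t\lesssim K^2\|f\|_2^2 .
\end{equation}

Let $P_tf=\varphi_t*\varphi_t*f$, and let $\zeta^l(x)=2x_l\varphi(x)$, which is odd. A comparison of symbols shows that $-t\partial_tP_tf=\sum_l\zeta^l_t*\psi^l_t*f$. Hence, for $f,g\in\Sc$,
\[
\big|t\partial_t\langle TP_tf,P_tg\rangle\big|\le\sum_l\Big(\|R_t^{T,l}(\varphi_t*f)\|_2\|\zeta^l_t*g\|_2+\|R_t^{T^*,l}(\varphi_t*g)\|_2\|\zeta^l_t*f\|_2\Big).
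\]
Since $\zeta^l$ has mean zero, $\int_0^\infty\|\zeta^l_t*g\|_2^2\,\mathrm dt/t\lesssim\|g\|_2^2$. By \eqref{eq:square} and the Cauchy--Schwarz inequality, the total variation of $t\mapsto\langle TP_tf,P_tg\rangle$ on $(0,\infty)$ is at most $CK\|f\|_2\|g\|_2$.

As $t\to0$, this function tends to $\langle Tf,g\rangle$, because $P_tf\to f$ and $P_tg\to g$ in $\Sc$. For large $t$, weak boundedness gives
\[
|\langle TP_tf,P_tg\rangle|\lesssim Wv(t)^{-1}\|f\|_1\|g\|_1 .
\]
This tends to $0$ on $\R^d_\theta$, and it is at most $W\|f\|_2\|g\|_2$ on the torus. Thus $|\langle Tf,g\rangle|\lesssim K\|f\|_2\|g\|_2$.
\end{proof}

Proposition~\ref{prop:suff} and Lemma~\ref{lem:FS} prove that (iii) implies (i), and they give the upper bound for $\|T\|_{B(L_2)}$ in \eqref{eq:main}. It is trivial that (ii) implies (iii).

\subsection{Necessity of the testing conditions}
We now assume that $T$ is bounded on $L_2$, and write $\|T\|$ for its norm.

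\begin{lemma}\label{lem:WBP}
The operator $T$ is weakly bounded, with $W\lesssim\|T\|$.
\end{lemma}

\begin{proof}
Let $(h_i)\subset\Sc$ be an orthonormal basis of $L_2(\M)$, and put $u_i=\psi_t*h_i$ with $\psi\in\Bu$. For $h\in\Sc$, the sum $\sum_i\|h^*u_i\|_2^2$ is the squared Hilbert--Schmidt norm of $f\mapsto h^*(\psi_t*f)$. In Fourier variables this map has a kernel of modulus $|\widehat{h^*}(\xi'-\xi)|\,|\widehat\psi(t\xi)|$. Since $|\widehat\psi(\xi)|\lesssim(1+|\xi|)^{-d-1}$, it follows that
\begin{equation}\label{eq:row}
\Big\|\sum_iu_iu_i^*\Big\|\le\int_\Gamma|\widehat\psi(t\xi)|^2\dd\xi\lesssim\frac1{v(t)} .
\end{equation}

Suppose first that the matrix $(T_{ij})$ of $T$ in this basis has finitely many nonzero entries. The operator in \eqref{eq:WBP} then has kernel
\[
\sum_{i,j}(u_i\otimes1)\,T_{ij}\,(1\otimes u_j'),\qquad u_j'=\psi'_t(-\,\cdot)*h_j^* .
\]
This is the product of a row, a scalar matrix, and a column. We have $(1\otimes u_j')^*(1\otimes u_j')=1\otimes u_j'u_j'^*$, and $(h_j^*)$ is again an orthonormal basis. So \eqref{eq:row} applies to both the row and the column, and the kernel has norm at most $C\|T\|/v(t)$. In general, we apply this to the finite compressions of $T$ and take a weak-$*$ limit of the kernels.
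\end{proof}

For $\delta=1$ on $\R^d_\theta$, the next estimate is the endpoint theorem of \cite{GJP}. We use the same splitting of the kernel, and include a proof that covers H\"older kernels and tori.

\begin{proposition}\label{prop:endpoint}
If $k$ is $\delta$-standard, then $\|Ta\|_{\BMO^{rc}}\lesssim(A+\|T\|)\|a\|$ for $a\in L_2\cap\M$.
\end{proposition}

\begin{proof}
By passing to $f\mapsto(Tf^*)^*$, it suffices to treat the column norm. By translation, we may consider a cube $Q$ centered at $0$. Put $r=\sqrt d\,\ell(Q)$, and write $T=T^0+T^1$, where $T^0$ has kernel $k\pi(\chi^r)$.

\emph{The near part.} Write $\chi^r=\int_\Gamma c(\xi)e_\xi\dd\xi$. Then $|c(\xi)|\lesssim r^d(1+r|\xi|)^{-d-1}$, except on the torus for $r>1$, where $c$ is the unit mass at $0$. The definition of $k\pi(e_\xi)$ gives
\[
T^0a=\int_\Gamma c(\xi)\,T(a\lambda(\xi)^*)\lambda(\xi)\dd\xi .
\]
In particular, $T^0$ and $T^1$ are bounded on $L_2$. Put $\nu=\xi+\xi'$. The phases cancel in the identity
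\[
T(a\lambda(\xi)^*)\lambda(\xi)\lambda(\xi')=T(a\lambda(\xi')\lambda(\nu)^*)\lambda(\nu).
\]
For $h\in\Sc$ we therefore have
\[
(T^0a)h=\int_\Gamma T\big(ah_\nu\lambda(\nu)^*\big)\lambda(\nu)\dd\nu,\qquad \widehat{h_\nu}(\xi')=c(\nu-\xi')\widehat h(\xi').
\]
If $\widehat h$ is supported in a ball of radius $1/r$, the bound on $c$ gives $\int_\Gamma\|h_\nu\|_2\dd\nu\lesssim\|h\|_2$. For such $h$, then,
\begin{equation}\label{eq:band}
\|(T^0a)h\|_2\lesssim\|T\|\|a\|\|h\|_2 .
\end{equation}

Choose $\phi\in\Sc(\R^d)$ with $|\phi|\ge1$ on the unit ball and $\widehat\phi$ supported in the unit ball. Let $h\in\Sc$ be arbitrary. Each value of the Fourier transform of $x\mapsto\phi(x/r)\alpha_{-x}h$ has its Fourier coefficients supported in a ball of radius $1/r$. By Plancherel's theorem in $x$ and \eqref{eq:band},
\begin{equation}\label{eq:near}
\int_Q\|\alpha_x(T^0a)h\|_2^2\dd x\le\int|\phi(x/r)|^2\|(T^0a)\alpha_{-x}h\|_2^2\dd x\lesssim|Q|\,\|T\|^2\|a\|^2\|h\|_2^2 .
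\end{equation}

\emph{The far part.} Let $x\in Q$. The operator $\alpha_xT^1-T^1$ has kernel
\[
\kappa=[(\alpha_x\otimes\id)k]\,\pi(1-\chi^r(\cdot+x))-k\,\pi(1-\chi^r),
\]
and $\|\kappa\|\le2Ar^{-d}$ by \eqref{eq:standard}. Let $r'\ge8r$, and take $\eta$ as in Lemma~\ref{lem:tails} for the radius $r'$. Both cutoffs in $\kappa$ equal $1$ on the support of $\eta$, so $\kappa\pi(\eta)=[(\alpha_x\otimes\id)k-k]\pi(\eta)$. That lemma gives
\[
\|\kappa\mathsf p_{r'}\|\lesssim Ar^\delta(r')^{-d-\delta},\qquad\|\mathsf p_{r'}\kappa\|\lesssim A(r')^{-d}.
\]
By Lemma~\ref{lem:criterion}, the operator is $r$-localized with constant $CA$. Proposition~\ref{prop:bimodule} then yields $\|\alpha_x(T^1a)-T^1a\|\lesssim A\|a\|$.

Together with \eqref{eq:near}, this shows that
\[
\frac1{|Q|}\int_Q\|(\alpha_x(Ta)-T^1a)h\|_2^2\dd x\lesssim(A+\|T\|)^2\|a\|^2\|h\|_2^2 .
\]
Replacing the constant $T^1a$ by the mean over $Q$ can only decrease the left side.
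\end{proof}

Apply the proposition to $a=1_n$. By convexity, the functions $F_s^n(x)=(\varphi_s(\cdot+x)-\varphi_s)*T1_n$ have $\BMO^{rc}$ norm at most $C(A+\|T\|)$. By Lemmas~\ref{lem:WBP} and~\ref{lem:pieces}, $F_s^n(x)\to F_s(x)$ weak-$*$ for each $x$. Since
\[
\frac1{|Q|}\int_Q\|(F-F_Q)h\|_2^2\dd x=\frac1{2|Q|^2}\iint_{Q\times Q}\|(F(x)-F(y))h\|_2^2\dd x\dd y,
\]
Fatou's lemma gives $\|T1\|_{\BMO^{rc}}\lesssim A+\|T\|$. The same holds for $T^*1$. Thus (i) implies (ii), and \eqref{eq:main} is proved.

\subsection{The $L_p$ bounds}
We use Musat's interpolation theorem \cite{Musat}. Let $\mathcal A$ be a finite von Neumann algebra with a filtration $(\mathbb E_n)$. Its martingale space $\BMO$ is normed by the larger of $\sup_n\|\mathbb E_n|F-\mathbb E_{n-1}F|^2\|^{1/2}$ and the same quantity for $F^*$. The theorem states that $[\BMO,L_2(\mathcal A)]_{2/p}=L_p(\mathcal A)$ for $2<p<\infty$, with constants depending only on $p$. This statement is unchanged when the trace is rescaled.

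Let $Q$ be a cube with normalized measure, and let $e\in\M$ be a projection of finite trace. Equip $\mathcal A=L_\infty(Q)\,\overline\otimes\,e\M e$ with the dyadic filtration. For $a\in L_2\cap\M$, let $m_Q$ be the mean of $\alpha_x(Ta)$ over $Q$, and consider
\[
a\longmapsto\big(x\mapsto e(\alpha_x(Ta)-m_Q)e\big).
\]
This map is bounded from $L_2$ to $L_2(\mathcal A)$. By Proposition~\ref{prop:endpoint}, it is bounded from the closure of $L_2\cap\M$ in $\M$ to $\BMO$. We interpolate and let $e\uparrow1$ to obtain
\[
\frac1{|Q|}\int_Q\|\alpha_x(Ta)-m_Q\|_p^p\dd x\lesssim(A+\|T\|)^p\|a\|_p^p,\qquad2<p<\infty .
\]
Hence $\|Ta-\alpha_{-x}(m_Q)\|_p\lesssim(A+\|T\|)\|a\|_p$ for some $x\in Q$.

On $\R^d_\theta$ we have $\|m_Q\|_2\to0$ as $\ell(Q)\to\infty$, so the bound for $\|Ta\|_p$ follows by lower semicontinuity. On the torus we take $Q=[0,2\pi]^d$, for which $m_Q=\tau(Ta)1$ and $|\tau(Ta)|\le\|T\|\|a\|_p$. The range $1<p<2$ follows by applying this to $T^*$. This completes the proof of Theorems~\ref{thm:euclid} and~\ref{thm:torus}.

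\section{Proof of Theorem~\ref{thm:berezin}}\label{s:berezin}

The idea is that $\beta_t$ hardly moves under translations of the size of the Planck length. At large scales this is due to smoothness, and at small scales to \eqref{eq:inner}.

Decompose $\R^d$ orthogonally into $\ker\theta$ and $\theta$-invariant planes $E_1,\dots,E_m$, with $|\theta|=\ell_j^2$ on $E_j$ for some $\ell_j>0$. In the Schr\"odinger model, $\mathsf B$ takes expectations in coherent states. Its adjoint is the anti-Wick quantization
\[
\mathsf Q:L_\infty(\R^d)\longrightarrow\R^d_\theta,\qquad\mathsf Qe_\xi=e^{-\xi^{\mathsf T}|\theta|\xi/4}\lambda(\xi);
\]
see \cite{Folland}. Both maps are normal, unital, and completely positive, and both commute with translations. Their composition is
\[
\mathsf Q\mathsf B=\int\alpha_y\dd\gamma(y),
\]
where $\gamma$ is the product of the centered Gaussian measures of variance $\ell_j^2$ on the planes $E_j$.

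The distribution $\mathsf B(T1)$ is defined, modulo constants, by $\psi*\mathsf B(T1)=\mathsf B(\psi*T1)$. Its classical BMO norm is $\sup_s\|\mathsf BF_s\|_{\BMO^c}$. The Kadison--Schwarz inequality gives $\|\mathsf B(T1)\|_{\BMO}\le\|T1\|_{\BMO^c}$, so the necessity follows from Theorem~\ref{thm:euclid}.

For the sufficiency, let $\beta_t=\psi^l_t*T1$ and $L=A+W$. We have $\alpha_y\beta_t-\beta_t=(\psi^l_t(\cdot+y)-\psi^l_t)*T1$. Applying Lemma~\ref{lem:pieces} at scale $2t$ when $|y|\le t$, and the bound $\|\beta_t\|\lesssim L$ otherwise, we get
\[
\|\alpha_y\beta_t-\beta_t\|\lesssim L|y|/t .
\]
On the other hand, conjugation by $\lambda(\xi)$ equals $\alpha_{\theta^{\mathsf T}\xi}$. Every $y\in E_j$ has the form $\theta^{\mathsf T}\xi$ with $|\xi|=|y|/\ell_j^2$. Thus \eqref{eq:inner} gives
\[
\|\alpha_y\beta_t-\beta_t\|\lesssim L\big(t|y|/\ell_j^2\big)^{\eps/2},\qquad y\in E_j .
\]
Using the first estimate for $t>\ell_j$ and the second for $t\le\ell_j$, we obtain
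\[
\int_0^\infty\|\alpha_y\beta_t-\beta_t\|\,\frac{\mathrm dt}t\lesssim L\Big(\frac{|y|}{\ell_j}+\Big(\frac{|y|}{\ell_j}\Big)^{\eps/2}\Big),\qquad y\in E_j .
\]
There are at most $d/2$ planes, so integration against $\gamma$ yields $\int_0^\infty\|\mathsf Q\mathsf B\beta_t-\beta_t\|\,\mathrm dt/t\lesssim L$. As $\|\beta_t\|\lesssim L$, this implies $\|\mathsf Q\mathsf B\beta-\beta\|_\Ca\lesssim L$.

Finally, the Kadison--Schwarz inequality for $\mathsf Q$ and the proof of Lemma~\ref{lem:FS}, applied to $\mathsf BF_s$, give
\[
\|\mathsf Q\mathsf B\beta\|_\Ca\le\|\mathsf B\beta\|_\Ca\lesssim\|\mathsf B(T1)\|_{\BMO}.
\]
Therefore $\|\beta\|_\Ca\lesssim L+\|\mathsf B(T1)\|_{\BMO}$. The same argument applies to $T^*$, and Proposition~\ref{prop:suff} completes the proof.

\section{Calder\'on commutators and the scope of the $T1$ theorem}\label{s:scope}

In this section $\M=\R^d_\theta$. We first prove Theorem~\ref{thm:onesided}, and then apply Theorem~\ref{thm:euclid} to pseudodifferential operators.

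\subsection{One-sided kernel estimates}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Let $M$ be the Fourier multiplier with symbol $\xi_1^2/|\xi|$. By \cite[Theorem~1.1]{CH}, there is a self-adjoint $b\in\M$ with bounded first derivatives such that $Tf=b\,Mf-M(bf)$ is unbounded on $L_2$. We normalize so that $\sum_l\|\partial_lb\|\le1$, and put $\Delta b=b\otimes1-1\otimes b$.

We first show that
\begin{equation}\label{eq:poincare}
\|\Delta b\,\pi(\chi^r)\|\lesssim r .
\end{equation}
Choose $\phi\in\Sc(\R^d)$ with $\widehat\phi\in C_c^\infty$ and $\widehat\phi(0)=1$. Since $\|b-\phi_r*b\|\lesssim r$, it suffices to treat $\phi_r*b$. By Taylor's formula and Fourier inversion, there are Schwartz functions $\mu_l$ with
\[
(1-e^{-\ii\xi\cdot y})\widehat\phi(\xi)\chi(y)=\sum_l\ii\xi_l\iint\mu_l(x,\nu)e^{\ii x\cdot\xi}e^{\ii\nu\cdot y}\dd x\dd\nu .
\]
We have $\Delta\lambda(\xi)=(\lambda(\xi)\otimes1)\pi(1-e_{-\xi})$, and it follows that
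\[
\Delta(\phi_r*b)\,\pi(\chi^r)=r\sum_l\iint\mu_l(x,\nu)\,(\alpha_{rx}\partial_lb\otimes1)\,\pi(e_{\nu/r})\dd x\dd\nu .
\]
Indeed, this holds for $b=\lambda(\xi)$, and both sides are normal in $b$ after an integration by parts in $x$. This proves \eqref{eq:poincare}. Summing over dyadic annuli, we deduce that
\begin{equation}\label{eq:poincare2}
|\eta(y)|\le(r+|y|)^{-n},\ n>1\quad\Longrightarrow\quad\|\Delta b\,\pi(\eta)\|\lesssim r^{1-n}.
\end{equation}

The operator $M$ is convolution with a distribution $K$ which is homogeneous of degree $-d-1$ and smooth away from $0$. Up to a normalizing constant, $T$ has kernel $\Delta b\,\pi(K)$. The formulas below are justified by replacing $K$ with $K*\varphi_s$ and letting $s\to0$.

The right truncation is $\Delta b\,\pi(K(1-\chi^r))$. By \eqref{eq:poincare2} and the Leibniz rule, it has norm $O(r^{-d})$, and its first derivatives have norm $O(r^{-d-1})$. This is \eqref{eq:standard} with $\delta=1$.

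By \eqref{eq:smoothed}, the kernel in \eqref{eq:WBP} equals
\begin{multline*}
\Delta b\,\pi(K*\psi_t*\psi'_t)+\int\psi_t(x)\big((\alpha_{-x}b-b)\otimes1\big)\pi\big((K*\psi_t')(\cdot-x)\big)\dd x\\
+\int\psi'_t(y)\big(1\otimes(b-\alpha_yb)\big)\pi\big((K*\psi_t)(\cdot-y)\big)\dd y .
\end{multline*}
The three convolutions of $K$ are bounded by $C(t+|\cdot|)^{-d-1}$, and $\|\alpha_xb-b\|\le|x|$. Together with \eqref{eq:poincare2}, this bounds each term by $Ct^{-d}$. Hence $T$ is weakly bounded.

Finally, $\|M1_n\|\lesssim1/n$, and $K*\psi$ is integrable for $\psi\in C_c^\infty$. So \eqref{eq:T1} gives $T1=-Mb$, which is a Riesz transform of $\partial_1b$. As noted in \cite{CH}, it belongs to $\BMO^{rc}$; this is the classical $L_\infty$--BMO bound for the Hilbert-valued functions $x\mapsto\alpha_x(\partial_1b)h$. Since $T^*=-T$, the same holds for $T^*1$.
\end{proof}

Passing to $f\mapsto(Tf^*)^*$ shows that the estimates for the right truncations cannot be omitted either.

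\subsection{Forbidden symbols and a question}
Let $\langle\xi\rangle$ denote either $1+|\xi|$ or $|\xi|$. For a smooth $\M$-valued symbol $a$, defined for $\xi\neq0$ in the second case, put
\[
\Psi_af=\int a(\xi)\widehat f(\xi)\lambda(\xi)\dd\xi,\qquad a^\sharp(\xi)=\lambda(\xi)^*a(\xi)\lambda(\xi).
\]
Suppose that
\begin{equation}\label{eq:symbol}
\|\partial^\mu\partial_\xi^\nu a(\xi)\|+\|\partial^\mu\partial_\xi^\nu a^\sharp(\xi)\|\le C\langle\xi\rangle^{|\mu|-|\nu|},\qquad|\mu|\le1,\ |\nu|\le d+2 .
\end{equation}
For $\langle\xi\rangle=1+|\xi|$ this class contains the class $\Sigma^0_{1,1}$ of \cite{GJP}. There, boundedness is obtained when the symbol of the adjoint lies in the same class. The following criterion is necessary and sufficient.

\begin{corollary}
Assume \eqref{eq:symbol}. Then $\Psi_a$ is bounded on $L_2(\R^d_\theta)$ if and only if $\Psi_a^*1\in\BMO^c$. In that case it is bounded on $L_p(\R^d_\theta)$ for $1<p<\infty$.
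\end{corollary}

\begin{proof}
The kernel is
\[
k=\int(a(\xi)\otimes1)\pi(e_\xi)\dd\xi=\int\pi(e_\xi)(a^\sharp(\xi)\otimes1)\dd\xi .
\]
Split it smoothly into pieces $k_j$ with $\langle\xi\rangle\approx2^j$. We integrate by parts in $\xi$, using the first formula for the right truncation and the second for the left one. Both truncations of $k_j$ then have norm at most $C2^{jd}(1+2^jr)^{-d-2}$, and a derivative costs a factor $2^j+r^{-1}$. Summation over $j$ shows that $k$ is $1$-standard.

The kernel of $f\mapsto\Psi_a(\psi'_t*f)$ has norm at most $C\int|\widehat{\psi'}(t\xi)|\dd\xi\lesssim t^{-d}$, so $\Psi_a$ is weakly bounded. If $\langle\xi\rangle=1+|\xi|$, then $\Psi_a1=a(0)\in\M$. If $\langle\xi\rangle=|\xi|$, then $\|\psi*(a(\xi)\lambda(\xi))\|\le C_\psi|\xi|$ for mean-zero $\psi$, and so $\Psi_a1=0$. Now apply Theorem~\ref{thm:euclid}.
\end{proof}

\begin{remark}
The BMO condition is not automatic for any $\theta$. Let $u\in\R^d$ be a unit vector, and let $\phi$ be a real bump supported in $\{|\xi|<1/4\}$ with $\phi(0)=1$. The symbol $a(\xi)=\sum_{j\ge1}\phi(2^j\xi-u)\lambda(-2^{-j}u)$ satisfies \eqref{eq:symbol} with $\langle\xi\rangle=|\xi|$. Modulo constants, $\Psi_a^*1$ is the lacunary series $\sum_{j\ge1}\lambda(2^{-j}u)$. It does not belong to BMO, because its coefficients are not square summable.
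\end{remark}

Our argument does not give an analogue of the $Tb$ theorem of David, Journ\'e, and Semmes \cite{DJS}. The kernel estimates make the pieces of $T1$ almost central, but they say nothing about the pieces of an accretive operator $b$. We therefore end with the following question.

\begin{question}
Does Theorem~\ref{thm:euclid} remain true when $T1$ and $T^*1$ are replaced by $Tb_1$ and $T^*b_2$, and weak boundedness is required of $f\mapsto b_2^*T(b_1f)$, for arbitrary $b_1,b_2\in\M$ with $\operatorname{Re}b_i\ge c>0$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. \textbf{95} (1960), 263--273.
\bibitem{CH} D. Chen and G. Hong, \emph{Calder\'on commutators on quantum Euclidean spaces and quantum tori}, arXiv:2610.24881.
\bibitem{CXY} Z. Chen, Q. Xu, and Z. Yin, \emph{Harmonic analysis on quantum tori}, Comm. Math. Phys. \textbf{322} (2013), 755--805.
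\bibitem{CM} R.~R. Coifman and Y. Meyer, \emph{A simple proof of a theorem by G.~David and J.-L.~Journ\'e on singular integral operators}, in Probability Theory and Harmonic Analysis, Dekker, 1986, 61--65.
\bibitem{CT} A. Culiuc and S. Treil, \emph{The Carleson embedding theorem with matrix weights}, Int. Math. Res. Not. (2019), 3301--3312.
\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. \textbf{120} (1984), 371--397.
\bibitem{DJS} G. David, J.-L. Journ\'e, and S. Semmes, \emph{Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et interpolation}, Rev. Mat. Iberoamericana \textbf{1} (1985), 1--56.
\bibitem{Folland} G.~B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.
\bibitem{GJP} A.~M. Gonz\'alez-P\'erez, M. Junge, and J. Parcet, \emph{Singular integrals in quantum Euclidean spaces}, Mem. Amer. Math. Soc. \textbf{272} (2021), no.~1334.
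\bibitem{HLM} G. Hong, H. Liu, and T. Mei, \emph{An operator-valued $T1$ theory for symmetric CZOs}, J. Funct. Anal. \textbf{278} (2020), 108420.
\bibitem{HW} T. Hyt\"onen and L. Weis, \emph{A $T1$ theorem for integral transformations with operator-valued kernel}, J. Reine Angew. Math. \textbf{599} (2006), 155--200.
\bibitem{JMPX} M. Junge, T. Mei, J. Parcet, and R. Xia, \emph{Algebraic Calder\'on--Zygmund theory}, Adv. Math. \textbf{376} (2021), 107443.
\bibitem{Mei} T. Mei, \emph{Notes on matrix valued paraproducts}, Indiana Univ. Math. J. \textbf{55} (2006), 747--760.
\bibitem{Musat} M. Musat, \emph{Interpolation between non-commutative BMO and non-commutative $L_p$-spaces}, J. Funct. Anal. \textbf{202} (2003), 195--225.
\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil, and A. Volberg, \emph{Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts}, J. Reine Angew. Math. \textbf{542} (2002), 147--171.
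\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, St. Petersburg Math. J. \textbf{8} (1997), 721--824.
\bibitem{PS} S. Pott and A. Stoica, \emph{Bounds for Calder\'on--Zygmund operators with matrix $A_2$ weights}, Bull. Sci. Math. \textbf{141} (2017), 584--614.
\end{thebibliography}

\end{document}
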